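\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\rline}{\mathbb{R}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\stp}[1]{\smallskip\noindent{\it #1}}
\newcommand{\eop}{\hfill$\blacksquare$\smallskip}

\begin{document}

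\title{Global convergence of grid-connected synchronverters with a slow
field current loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A synchronverter is an inverter controlled so as to imitate a synchronous
generator. On an infinite bus it is described by a fifth order model, in
which a saturating integrator adjusts the field current to regulate the
reactive power. This model is known to be locally stable when the
integrator is slow. We study its global behaviour. Suppose that, for each
admissible constant field current, the resulting fourth order model is
almost globally asymptotically stable, with an exponentially stable
equilibrium point and no homoclinic orbit. We prove that for all small
integrator gains every trajectory of the fifth order model converges to an
equilibrium point. In any prescribed bounded set, almost every initial state
is attracted to the desired operating point once the gain is small enough.
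We then show that the mean reactive power is low during pole slipping, so
that the integrator raises the field current. As a result, under explicit
inequalities, the hypothesis is needed only at the upper saturation limit.
The fourth order model may slip poles at the operating point, and it may
have no equilibrium points at the lower limit. Conversely, a stable periodic
orbit at the upper limit destroys global convergence. We give a closed form
test for the hypothesis and apply it to two inverters from the literature.
\end{abstract}

\begin{IEEEkeywords}
Synchronverter, virtual synchronous machine, saturating integrator, almost
global stability, pole slipping, singular perturbations, averaging.
\end{IEEEkeywords}

\section{Introduction}\label{sec1}

\IEEEPARstart{I}{nverters} that imitate synchronous generators can support
the frequency and the voltage of a grid by the same mechanisms as
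conventional plants. The {\em synchronverter} of \cite{ZW} is a widely
studied design of this kind. It has a virtual rotor, governed by a swing
equation, and a virtual field current, produced by integrating the reactive
power error. In \cite{NW17} this integrator was given saturation limits.
Like a real generator, a synchronverter can lose synchronism after a large
disturbance, and one would like to know whether it always recovers.

With a constant field current, a synchronverter on an infinite bus is a
fourth order system. Sufficient conditions for its almost global asymptotic
stability (aGAS) are given in \cite{BSOE} and \cite{NW18}, and a recent
local condition is in \cite{Jiang}. Almost global results are also available
for other grid-forming controllers, see \cite{TAD,Chen}.

Less is known when the field current loop is closed. Lorenzetti,
Kustanovich, Shivratri and Weiss \cite{LKSW} described the equilibrium
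points of the resulting fifth order model and proved the following theorem.
Suppose that, for all field currents in a neighbourhood of the saturation
interval, the fourth order model has an exponentially stable equilibrium
point, at which the reactive power increases with the field current. Then,
for each feasible reference and all small gains, the operating point is
locally exponentially stable, and it attracts the initial states close to
the curve of stable equilibrium points. A related statement, which assumes
aGAS for every admissible field current, is \cite[Theorem~5.1]{NW17};
according to \cite{LKSW}, most of its proof is not given there. General
low-gain theorems for saturating integrators are in \cite{LWa,LWb}. To our
knowledge, these results concern initial states that the plant with frozen
input would itself bring to its stable equilibrium point. The global results
of \cite{VLPW} need a plant with a unique equilibrium point for each input,
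which is not the case here.

This paper proves two global theorems for the fifth order model. In
Theorem~\ref{thm:A} we assume that, for every admissible field current, the
fourth order model has an exponentially stable equilibrium point, is aGAS
and has no homoclinic orbit. We show that below one gain threshold {\em
every} trajectory converges, whatever its initial state. We also show that
the initial states leading to unstable equilibrium points form a null set
within any given bounded set, if the gain is small enough. In
Theorem~\ref{thm:B} we show that the loop can restore a synchronism that the
fourth order model would not recover. Under explicit inequalities, our
hypothesis is needed only at the upper saturation limit, and the lower limit
may be any positive number. In particular, the assumption of \cite{LKSW}
that stable equilibrium points exist over the whole saturation interval is
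removed. A converse shows that the behaviour at the upper limit cannot be
ignored.

We fall short of aGAS in the strict sense in one respect: the gain threshold
for the null set statement depends on the bounded set of initial states (see
Remark~\ref{rem:gap}). Also, our conditions on the machine parameters are
explicit, but our gain thresholds are not.

Several of our tools are classical. The test in Proposition~\ref{prop:test}
applies Leonov's nonlocal reduction \cite{LPS} to the pendulum equation
studied by Tricomi and B\"ohm \cite{Tri,Bohm}; Leonov-type functions were
used for the fourth order model in \cite{BSOE}. Averaging over the invariant
measures of a fast system goes back to \cite{AV}, and invariant cones are a
standard device of stable manifold theory.

The model is recalled in Sect.~\ref{sec2}. Sect.~\ref{sec3} treats the
fourth order model. Theorem~\ref{thm:A} is proved in Sect.~\ref{sec4} and
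Theorem~\ref{thm:B} in Sect.~\ref{sec5}. In Sect.~\ref{sec6} we check the
hypotheses for the two examples of \cite{LKSW}.

\section{Modelling the grid-connected synchronverter}\label{sec2}

In this section we recall the model of \cite{LKSW}, writing $u$ for the
field current $i_f$. The state $x=[i_d\ i_q\ \omega\ \delta]^\top$ consists
of the stator currents, the rotor speed and the power angle. It evolves in
$\Mc=\rline^3\times(\rline/2\pi\mathbb Z)$ according to
\begin{equation}\label{eq:4}
\begin{aligned}
L\dot i_d&=-Ri_d+\omega Li_q+V\sin\delta,\\
L\dot i_q&=-\omega Li_d-Ri_q-mu\omega+V\cos\delta,\\
J\dot\omega&=\tilde T_m+mui_q-D_p(\omega-\omega_g),\\
\dot\delta&=\omega-\omega_g .
\end{aligned}
\end{equation}
Here $R,L,J,m,D_p,V,\omega_g>0$ and $\tilde T_m\in\rline$ are constants. We
abbreviate \eqref{eq:4} as $\dot x=f(x,u)$, and for constant $u>0$ we call
it the {\em fourth order model}. The reactive power is
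$Q=V(i_q\sin\delta-i_d\cos\delta)$.

Let $U=[u_{min},u_{max}]$, with $0<u_{min}<u_{max}$. The {\em fifth order
model} consists of \eqref{eq:4} and the saturating integrator
\begin{equation}\label{eq:5}
\dot u=\Sc(u,w),\qquad w=(\tilde Q-Q)/\tilde K,
\end{equation}
with state space $X=\Mc\times U$. The constant $\tilde Q$ is the reference
and $1/\tilde K>0$ is the gain. We have $\Sc(u,w)=w$, except that
$\Sc(u_{min},w)=\max\{w,0\}$ and $\Sc(u_{max},w)=\min\{w,0\}$. Each initial
state in $X$ gives a unique locally Lipschitz solution \cite{LWa}.
Differential relations are understood to hold for almost every $t$. Directly
from the definition,
\begin{gather}
|\dot u|\le|w|,\qquad w\dot u=\dot u^2,\label{eq:S1}\\
(u-\bar u)\big(\Sc(u,w)-\Sc(\bar u,\bar w)\big)\le(u-\bar u)(w-\bar w)
\label{eq:S2}
\end{gather}
for all $u,\bar u\in U$. By \eqref{eq:S2} and Gronwall's lemma, solutions
depend continuously on the initial state.

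Let $W=\frac12(Li_d^2+Li_q^2+J\omega^2)$. The terms containing $u$ cancel in
$\dot W$, and Young's inequality gives $\dot W\le-\beta(W-E_0)$, where
$\beta=\min\{R/L,D_p/J\}$ and
\[
\beta E_0=\frac{V^2}{2R}+\frac{(\tilde T_m+D_p\omega_g)^2}{2D_p}.
\]
We put $\Bc_E=\{x\in\Mc\mid W\le E\}$, and we always take $E\ge2E_0$. For
any signal $u$, the compact set $\Bc_E$ is forward invariant and every
trajectory enters it. A trajectory is called {\em complete} if it is defined
and bounded for all $t\in\rline$. Complete trajectories lie in
$\{W\le E_0\}$.

\section{Global behaviour of the fourth order model}\label{sec3}

In this section $u>0$ is constant. Let $p=R/L$ and
$Z=R+\jj\omega_gL=|Z|e^{\jj\phi}$, with $\phi\in(0,\pi/2)$. Define
\begin{gather*}
A=\frac{mVu}{|Z|},\qquad n=\frac{m^2u^2}{|Z|},\qquad
T=\tilde T_m-\omega_gn\cos\phi,\\
k=\sqrt{\max\{A^2-T^2,0\}},\qquad g(\eta)=A\sin\eta-T .
\end{gather*}
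We use the coordinates $\eta=\delta+\phi-\pi/2$, $\nu=\omega-\omega_g$ and
\[
\zeta=\frac{|Z|}{mu}\Big(\jj i_d-i_q+
\frac{Ve^{-\jj\delta}-mu\omega_g}{Z}\Big)\in\mathbb C .
\]
Substitution in \eqref{eq:4} gives a pendulum coupled to a stable filter:
\begin{equation}\label{eq:pend}
\begin{aligned}
\dot\eta&=\nu,\qquad J\dot\nu=-D_p\nu-g(\eta)-n\re\zeta,\\
\dot\zeta&=-(p+\jj\omega)\zeta+pe^{-\jj\phi}\nu .
\end{aligned}
\end{equation}
With $Q_M=-V^2\sin\phi/|Z|$, the reactive power is
\begin{equation}\label{eq:Q}
Q=Q_M-\omega_gA\cos(2\phi-\eta)-A\im(\zeta e^{\jj\delta}).
\end{equation}

Equilibrium points exist if and only if $u\in I_f=\{u>0\mid|T|\le A\}$. They
are $x_1(u)$ and $x_2(u)$, given by $\nu=\zeta=0$ and, respectively,
$\eta=\eta_1=\arcsin(T/A)$ and $\eta=\eta_2=\pi-\eta_1$. Let $Q_l(u)$ be the
reactive power at $x_l(u)$. We need two facts from \cite[Sect.~III]{LKSW}.
First, the pairs of active and reactive power at the equilibrium points lie
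on one circle, and their distance from a fixed point is proportional to $u$.
Hence $Q_l$ takes each value at most twice. Second, $Q_1'>0$ on an explicit
open interval $I_f^+\subset I_f$, on which $|T|<A$. If $\omega_gL>R$, the
left endpoint of $I_f^+$ is $\inf I_f$.

For $\mu\in[0,p)$ we define
\[
H=\frac J2\nu^2+\frac n{2p}|\zeta|^2,\qquad
D_\mu=D_p-\mu J-\frac{pn}{p-\mu}\sin^2\frac\phi2 .
\]

\begin{lemma}\label{lem:en}
Along the solutions of \eqref{eq:pend},
\begin{equation}\label{eq:en}
\dot H+g(\eta)\nu\le-2\mu H-D_\mu\nu^2 .
\end{equation}
If $D_0>0$ and $|T|<A$, then $x_1(u)$ is locally exponentially stable.
\end{lemma}

\pf The expression $\dot H+g\nu+2\mu H$ equals
\[
-(D_p-\mu J)\nu^2-n\Big(1-\frac\mu p\Big)|\zeta|^2
+n\nu\re\big[\bar\zeta(e^{-\jj\phi}-1)\big].
\]
Since $|e^{-\jj\phi}-1|=2\sin(\phi/2)$, completing the square in $|\zeta|$
gives \eqref{eq:en}. If $D_0>0$, choose $\mu>0$ with $D_\mu>0$. The same
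computation for the linearization at $x_1$ shows that
$H+\frac k2(\eta-\eta_1)^2$ has derivative at most $-2\mu H$. By LaSalle's
principle the linearization is asymptotically stable. \eop

\begin{proposition}\label{prop:saddle}
If $|T|<A$, then $x_2(u)$ is hyperbolic and has exactly one unstable
eigenvalue.
\end{proposition}

\pf Put $c=n\cos\phi$, $b=\omega_g^2-p^2$ and $a=\omega_g^2+p^2$. Up to a
constant factor, the characteristic polynomial of \eqref{eq:pend} at $x_2$
is
\[
(Js^2+D_ps-k)(s^2+2ps+a)+cs(ps-b).
\]
It does not vanish at $s=0$. Suppose that it vanishes at $s=\jj\Omega\ne0$.
Divide by $s^2+2ps+a$, whose squared modulus we denote by $N$. The imaginary
and real parts give
\[
D_p=\frac{ca(b-\Omega^2)}{N},\qquad
-k=J\Omega^2+\frac{cp\Omega^2(a+2b-\Omega^2)}{N}.
\]
The first equation forces $\Omega^2<b$, and then the second gives $k<0$,
which is false. Thus no root meets the imaginary axis, for any $c\ge0$. For
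$c=0$ there is exactly one unstable root, so this holds for all $c\geq0$.
\eop

\begin{definition}
A field current $u$ is {\em regular} if $|T|<A$, the point $x_1(u)$ is
locally exponentially stable, and every complete trajectory of the fourth
order model, other than the constant $x_2(u)$, converges to $x_1(u)$ as
$t\to\infty$.
\end{definition}

In \cite{NW18} the fourth order model is called aGAS if all its trajectories
converge to equilibrium points, and almost all to a stable one. By
Proposition~\ref{prop:saddle}, the second requirement follows from the first
when $x_1$ is stable. Regularity asks for only slightly more.

\begin{proposition}\label{prop:equiv}
Let $|T|<A$ and let $x_1(u)$ be locally exponentially stable. Then $u$ is
regular if and only if the fourth order model is aGAS and has no orbit
homoclinic to $x_2(u)$ in $\Mc$.
\end{proposition}

\pf Let $u$ be regular. Then there is no homoclinic orbit. An $\omega$-limit
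set consists of complete trajectories, so it either meets the region of
attraction of $x_1$ or equals $\{x_2\}$. Hence all trajectories converge.

Conversely, let the model be aGAS, and consider a nonconstant complete
trajectory that converges to $x_2$. Its $\alpha$-limit set misses the region
of attraction of $x_1$, so all the points of this set are attracted to
$x_2$, and it contains $x_2$. If it equals $\{x_2\}$, the trajectory is
homoclinic. Otherwise we use the Butler--McGehee lemma \cite{FW}: a compact
limit set that properly contains a hyperbolic equilibrium point contains
another point of its unstable manifold. The orbit of that point is
homoclinic. \eop

We now give a test for regularity. For $|T|<A$, Tricomi's {\em critical
damping} $\alpha_*\ge0$ is the value of $\alpha$ for which
$\eta''+\alpha\eta'+\sin\eta=T/A$ has a monotone solution joining two
consecutive saddles \cite{Tri,LPS}.

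\begin{proposition}\label{prop:test}
Let $|T|<A$. Then $u$ is regular if for some $\mu\in(0,p)$ we have
$4\mu D_\mu>\alpha_*^2A$, or
\begin{equation}\label{eq:test}
2\mu D_\mu>A-k .
\end{equation}
\end{proposition}

\pf In both cases we construct a $2\pi$-periodic $C^1$ function
$\Theta\ge0$, which vanishes only at $\eta_2$ (modulo $2\pi$), is
$O((\eta-\eta_2)^2)$ there, and satisfies
\begin{equation}\label{eq:Theta}
(\Theta'+g)^2\le2\alpha^2A\Theta,\qquad\text{where }\ \alpha^2A<4\mu D_\mu .
\end{equation}
In the first case, write the saddle connection as $\eta'=F(\eta)$, and take
$\alpha=\alpha_*$ and $\Theta=AF^2/2$, extended periodically. Then
$\Theta'+g=-\alpha AF$. In the second case take $\alpha=2|\sin(\eta_1/2)|$,
which is B\"ohm's bound for $\alpha_*$, so that $\alpha^2A=2(A-k)$. Take
$\Theta=2A\cos^2\frac{\eta+\eta_1}2$. Then \eqref{eq:Theta} follows from
\[
\Theta'+g=-4A\sin\tfrac{\eta_1}2\cos\tfrac\eta2\cos\tfrac{\eta+\eta_1}2 .
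\]

Since $D_0\ge D_\mu>0$, the point $x_1$ is exponentially stable by
Lemma~\ref{lem:en}. Let $\Vc=H-\Theta$. By \eqref{eq:en} and
\eqref{eq:Theta},
\[
\dot\Vc\le-2\mu H-D_\mu\nu^2+|\nu|\sqrt{2\alpha^2A\Theta}
\le-2\mu\Vc-\sigma\Theta,
\]
where $\sigma=2\mu-\alpha^2A/(2D_\mu)>0$. On a complete trajectory this
gives
\[
\Vc(t)\le-\sigma\int_{-\infty}^te^{-2\mu(t-s)}\Theta(\eta(s))\,\dd s .
\]
If the right side is zero for some $t$, then $\Theta=H=0$ at time $t$, and
the trajectory is $x_2$. Otherwise $\Vc<0$ at all times. Then $\Theta>0$, so
$\eta$, regarded as a real number, stays between two consecutive saddles. By
\eqref{eq:en}, $H+\int_0^\eta g$ has derivative at most $-2\mu H$, so the
trajectory converges to an equilibrium point.

Suppose that the limit is a saddle, $\eta\to\eta_2$. Put
$G=\int_\eta^{\eta_2}g$. For large $t$ we have $G\ge k(\eta-\eta_2)^2/4$,
and hence $\Theta\le CG$ for some constant $C$. The function $H-G$ decreases
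to zero, and
\[
\ddt\big[e^{2\mu t}(H-G)\big]\le-2\mu e^{2\mu t}G .
\]
Therefore $e^{2\mu t}G$ is integrable at infinity. This contradicts
$\Theta\ge-\Vc\ge|\Vc(0)|e^{-2\mu t}$. So the limit is $x_1$. \eop

\begin{remark}
Suppose that $D_p<2pJ$, take $\mu=D_p/2J$, and let $n\to0$ with $A$ and $T$
fixed. The first condition becomes $D_p>\alpha_*\sqrt{JA}$. This is
Tricomi's exact threshold for the classical swing equation, so the test is
sharp in this limit.
\end{remark}

\section{Global convergence of the fifth order model}\label{sec4}

In this section all the admissible field currents are regular. Every
equilibrium point of the fifth order model has the form $(x_l(u),u)$, where
$Q_l(u)=\tilde Q$ or $u$ is an endpoint of $U$. Hence there are finitely
many. We say that such a point lies on {\em branch} $l$.

\begin{theorem}\label{thm:A}
Suppose that every $u\in U$ is regular, and let $q>0$. There is $K_0>0$ such
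that the following holds for all $\tilde K\ge K_0$ and $|\tilde Q|\le q$.

(a) Every trajectory of the fifth order model in $X$ converges to an
equilibrium point. The equilibrium points on branch~2 are unstable.

(b) If $U\subset I_f^+$ and $\tilde Q=Q_1(u^*)$ with $u^*\in U$, then
$z^*=(x_1(u^*),u^*)$ is the only equilibrium point on branch~1. It is
locally exponentially stable.

(c) The set $\Nc$ of initial states attracted to branch~2 is closed. For
each $E$ there is $K_E\ge K_0$, independent of $\tilde Q$, such that if
$\tilde K\ge K_E$, then for every $u_0\in U$ the set
\[
\Nc_{E,u_0}=\{x_0\in\Bc_E\mid(x_0,u_0)\in\Nc\}
\]
has four-dimensional Lebesgue measure zero.
\end{theorem}

Thus, in case (b) and for $\tilde K\ge K_E$, the point $z^*$ attracts almost
all of the forward invariant set $\Bc_E\times U$.

\pf We fix $E$ and work in $\Bc_E\times U$, where $|\dot u|\le C/\tilde K$.
The letters $C,c$ denote positive constants that do not depend on
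$\tilde K$, $\tilde Q$ or the trajectory. We find a threshold $K_E$ for which
all the steps below are valid. Since every trajectory enters $\Bc_{2E_0}$,
we can then take $K_0=K_{2E_0}$.

\stp{Step 1: Neighbourhoods of the branches.} Let $F=F_l(u)$ be the Jacobian
of $f(\cdot,u)$ at $x_l(u)$. It is hyperbolic, by regularity and
Proposition~\ref{prop:saddle}. Let $\Pi_-$ and $\Pi_+$ be its stable and
unstable spectral projections. Define the symmetric matrix $N_l(u)$ by
\[
\tfrac14y^\top N_ly=\int_0^\infty\!|e^{tF}\Pi_-y|^2\dd t
-\int_{-\infty}^0\!|e^{tF}\Pi_+y|^2\dd t .
\]
It is smooth in $u$, and $F^\top N_l+N_lF\le-2I$. Moreover $N_1>0$, while
$v^\top N_2v\le-c$ for a unit unstable eigenvector $v$ of $F_2$.

Put $y=x-x_l(u)$, so that $\dot y=F_ly+O(|y|^2)+O(|\dot u|)$. For any
sufficiently small $r\in(0,1)$,
\begin{equation}\label{eq:N}
\ddt\,y^\top N_ly\le-|y|^2+C|y||\dot u|\qquad\text{if }|y|\le r .
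\end{equation}
We fix such an $r$, which is also small enough for Step~5. For $l=1$ let
\[
\Tc=\{(x,u)\in X\mid y^\top N_1(u)y<\rho\},
\]
with $\rho>0$ so small that $|y|<r$ on the closure of $\Tc$. Near the
surface $y^\top N_1y=\rho$, the right side of \eqref{eq:N} is negative for
large $\tilde K$. Hence the open set $\Tc$ is forward invariant.

\stp{Step 2: A dichotomy.} We claim that there is $\tau>0$ such that, for
all large $\tilde K$, a trajectory that never enters $\Tc$ satisfies
\begin{equation}\label{eq:dich}
|x(t)-x_2(u(t))|\le r\qquad\text{for all }t\ge\tau .
\end{equation}
Otherwise there are $\tilde K_i\to\infty$, $t_i\to\infty$ and trajectories
outside $\Tc$ that violate this inequality at time $t_i$. Shift time by
$t_i$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally
uniformly on $\rline$. In the limit $u$ is constant, and $x$ is a complete
trajectory of the fourth order model. It never enters $\Tc$, and
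$x(0)\ne x_2(u)$. This contradicts the regularity of $u$.

\stp{Step 3: Convergence.} By Steps 1 and 2, every trajectory eventually
stays in $|y|\le r$, for $l=1$ or $l=2$. There we use the function
\[
\mathcal F=y^\top N_l(u)y+\int_{u_{min}}^u\big(Q_l(s)-\tilde Q\big)\dd s .
\]
By \eqref{eq:S1}, $(Q-\tilde Q)\dot u=-\tilde K\dot u^2$. Also
$|Q-Q_l(u)|\le C|y|$. So for large $\tilde K$,
\[
\dot{\mathcal F}\le-|y|^2+C|y||\dot u|-\tilde K\dot u^2
\le-\tfrac12|y|^2-\tfrac12\tilde K\dot u^2 .
\]
The function $\mathcal F$ is constant on the $\omega$-limit set, which
therefore consists of equilibrium points. This set is connected, so it is a
single point. It also follows that $\Nc$ is the set of initial states whose
trajectories never enter $\Tc$. Hence $\Nc$ is closed.

\stp{Step 4: Proof of (b).} Uniqueness follows from $Q_1'\ge c$ on $U$. Put
$e=u-u^*$. In $\Tc$ we have $|\dot u|\le C(|e|+|y|)/\tilde K$. By
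\eqref{eq:S2} with $\bar u=u^*$ and $\bar w=0$, we also have
$e\dot e\le(-ce^2+C|e||y|)/\tilde K$. Together with \eqref{eq:N}, this gives
for large $\tilde K$
\[
\ddt\Big(y^\top N_1y+\frac{e^2}2\Big)\le-\frac{|y|^2}2
-\frac{ce^2}{2\tilde K}.
\]
So all the trajectories in $\Tc$ converge exponentially to $z^*$.

\stp{Step 5: A cone near branch 2.} We now regard $\delta$ as a real number.
Let $(x,u)$ and $(\bar x,\bar u)$ be two trajectories that satisfy
\eqref{eq:dich} with the same lift of $x_2$. Put $d=x-\bar x$, $e=u-\bar u$
and
\[
\Delta=-d^\top N_2(u)d-\gamma e^2,
\]
where $\gamma$ is a large constant. We claim that $\Delta(\tau)\le0$. In
this step $C$ does not depend on $r$ or $\gamma$.

While $\Delta>0$ we have $|e|\le C\gamma^{-1/2}|d|$. Since
$|d|\le2r+C|e|$, we get $|d|\le4r$ for large $\gamma$. Thus
$\dot d=F_2(u)d+O(r|d|)+O(|e|)$. By \eqref{eq:S2},
$e\dot e\le C|e||d|/\tilde K$. Therefore
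\[
\dot\Delta\ge\Big(2-Cr-\frac C{\sqrt\gamma}
-\frac{C\sqrt\gamma}{\tilde K}\Big)|d|^2\ge|d|^2\ge c\Delta,
\]
if we choose $r$ small, $\gamma$ large and then $\tilde K$ large. If
$\Delta(\tau)>0$, then $\Delta$ grows without bound, which contradicts
$|d|\le4r$. This proves the claim.

By homogeneity there is $\vartheta\in(0,1)$, independent of $u$, such that
for all $s>0$
\begin{equation}\label{eq:cone}
|d-sv|+|e|\le\vartheta s\quad\Longrightarrow\quad\Delta>0 .
\end{equation}

\stp{Step 6: The exceptional set is null.} Let $x_0$ and $x_0-h$ belong to
$\Nc_{E,u_0}$, and define $d,e$ as above from their trajectories. Then
$d(0)=h$ and $e(0)=0$. Constants may now depend on $\tau$. On $[0,\tau]$,
\eqref{eq:S2} and Gronwall's lemma give $|d|\le C|h|$ and
$|e|\le C|h|/\tilde K$. Let $\Phi$ be the transition matrix of
$\partial_xf(x(t),u(t))$ over $[0,\tau]$, so that $\|\Phi^{\pm1}\|\le C$.
Since $\dot d=\partial_xf(x,u)d+O(|d|^2+|e|)$, we obtain
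\begin{equation}\label{eq:lin}
|d(\tau)-\Phi h|+|e(\tau)|\le C\big(|h|+1/\tilde K\big)|h| .
\end{equation}

Take $v$ at the field current $u(\tau)$, and consider the ellipsoid
$B=\{h\mid|\Phi h-v|\le\vartheta/2\}$. If $h\in sB$, then $|h|\le Cs$. So
the right side of \eqref{eq:lin} is at most $\vartheta s/2$ when $\tilde K$
is large and $s$ is small, and \eqref{eq:cone} gives $\Delta(\tau)>0$. For
small $s$ both trajectories follow the same lift of $x_2$, so this
contradicts Step~5.

Hence the ellipsoids $x_0-sB$ miss $\Nc_{E,u_0}$ for all small $s$, and
$x_0$ is not a density point of this set. By Lebesgue's density theorem the
set is null, which proves (c). Finally, the equilibrium points lie in the
interior of $\Bc_E$. So arbitrarily close to a point on branch~2 there are
initial states attracted to branch~1. This completes (a). \eop

\begin{remark}
Steps 1 and 4 use only local hypotheses. They recover the conclusion of the
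theorem in \cite{LKSW}, with a threshold that does not depend on $\tilde Q$.
For (a), a global hypothesis is unavoidable. Indeed, suppose that for
$u=u_{max}$ some trajectory of the fourth order model does not converge, and
that $\tilde Q$ exceeds $Q$ along it. Then it is also a trajectory of the
fifth order model, for every $\tilde K$.
\end{remark}

\begin{remark}\label{rem:gap}
Saturation merges trajectories, so the solution map is not invertible and
the preimage of a null set need not be null. This is why (c) is stated for
bounded sets. For a fixed $\tilde K\ge K_0$, the set $\Nc$ is also null
among all the initial states whose trajectories enter the interior of
$\Bc_{2E_0}$ before $u$ touches a limit, because until then the flow is a
diffeomorphism. We have not proved that $\Nc$ is null in all of $X$.
\end{remark}

The following by-product is needed in the next section.

\begin{lemma}\label{lem:open}
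The set of regular field currents is open.
\end{lemma}

\pf Let $\hat u$ be regular. The construction of Step~1 applies on a compact
neighbourhood of $\hat u$. Suppose that $u_i\to\hat u$ are not regular. For
each large $i$ there is a complete trajectory, other than $x_2(u_i)$, that
does not converge to $x_1(u_i)$, and hence avoids $\Tc$. It cannot stay
within distance $r$ of $x_2(u_i)$ for all $t\in\rline$. Indeed,
\eqref{eq:N} would then give $y\to0$ as $t\to\pm\infty$, so the monotone
function $y^\top N_2y$ would vanish identically, and so would $y$. Shift
time so that $|y(0)|>r$, and pass to the limit as in Step~2. This
contradicts the regularity of $\hat u$. \eop

\section{Resynchronization by the field current loop}\label{sec5}

In this section we allow field currents at which the fourth order model
slips poles forever. We first bound the mean reactive power of such motions.
For a compactly supported invariant probability measure of the fourth order
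model, $\av{\cdot}$ denotes the mean. The derivative of any $C^1$ function
on $\Mc$ along the flow has mean zero.

\begin{proposition}\label{prop:slip}
Let $u>0$, $\omega_gL>R$ and $D_0>0$. Suppose that for some $\lambda>1$
\begin{equation}\label{eq:C}
Jp\Big(1-\frac1\lambda\Big)>D_p+\lambda n+
\sqrt{k\Big(J+\frac{\lambda^2n}p\Big)} .
\end{equation}
Then every ergodic measure of this kind, other than the point mass at
$x_1(u)$, satisfies
\begin{equation}\label{eq:Qbar}
\av Q\le\bar Q:=Q_M+\omega_g\Big(A\sin2\phi+\frac{\lambda^2n^2}{4J}\Big).
\end{equation}
\end{proposition}

\pf By \eqref{eq:pend},
\[
\ddt(\zeta e^{\jj\delta})=-(p+\jj\omega_g)\zeta e^{\jj\delta}
+pe^{-\jj\phi}\nu e^{\jj\delta}.
\]
Since $\nu e^{\jj\delta}$ is a derivative, $\av{\zeta e^{\jj\delta}}=0$. Now
\eqref{eq:Q} gives
\[
\av Q=Q_M-\omega_gA\big(\cos2\phi\av{\cos\eta}+\sin2\phi\av{\sin\eta}\big).
\]
As $-1<\cos2\phi<0$, it suffices to prove that
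\begin{equation}\label{eq:cos}
A\av{\cos\eta}\le\lambda^2n^2/(4J).
\end{equation}

If $\av{\nu^2}=0$, the measure is the point mass at $x_2$, where
$\cos\eta\le0$. So let $\av{\nu^2}>0$. Averaging \eqref{eq:en} with $\mu=0$
gives $D_0\av{\nu^2}\le T\av\nu$. Thus $T$ and $\av\nu$ are nonzero and have
the same sign. We assume that they are positive. The other case follows by
reversing the signs of $\eta$, $\nu$ and $T$, because we shall use only
\eqref{eq:en} and
\begin{equation}\label{eq:two}
\ddt|\zeta|\le p(|\nu|-|\zeta|),\qquad|J\dot\nu+D_p\nu+g|\le n|\zeta| .
\end{equation}

By the theorems of Birkhoff and Poincar\'e, there is a complete recurrent
trajectory along which the time averages of $\nu$ and $\cos\eta$ converge to
their means, in both time directions. Regarding $\eta$ as a real number, we
have $\eta\to\pm\infty$ as $t\to\pm\infty$. By \eqref{eq:en},
$H+\int_0^\eta g$ is nonincreasing. We show that the trajectory enters the
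cone $|\zeta|<\lambda\nu$ and never leaves it.

\stp{Entering the cone.} Let $\hat\nu=\sup_t|\nu(t)|$. By \eqref{eq:two},
$|\zeta|\le\hat\nu$ at all times. Choose $t_0$ with $|\nu(t_0)|$ close to
$\hat\nu$, and let $t_1\le t_0$ be the first time at which $\eta=\eta(t_0)$.
Then $\nu(t_1)\ge0$ and $H(t_1)\ge H(t_0)$, so that
\[
\nu(t_1)^2\ge\nu(t_0)^2-\frac n{Jp}\hat\nu^2 .
\]
By \eqref{eq:C}, $n/(Jp)<(\lambda-1)/\lambda^2$, and hence
$\lambda^2(1-n/(Jp))>1$. For a suitable $t_0$ we therefore have
$\lambda\nu(t_1)>\hat\nu\ge|\zeta(t_1)|$.

\stp{Staying in the cone.} At all times,
\begin{equation}\label{eq:barrier}
g(\eta)\le\sqrt{2kH}.
\end{equation}
Indeed, if $g(\eta)>0$, then $\eta\in(\eta_1,\eta_2)$ modulo $2\pi$, and
$|g'|\le k$ on this interval. The trajectory later reaches $\eta_2$, so
\[
H\ge\int_\eta^{\eta_2}g\ge-\frac1k\int_\eta^{\eta_2}gg'
=\frac{g(\eta)^2}{2k}.
\]
Suppose that $t_2>t_1$ is the first time at which $|\zeta|=\lambda\nu$. If
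$\nu(t_2)>0$, then $2H=(J+\lambda^2n/p)\nu^2$ at $t_2$. By \eqref{eq:two},
\eqref{eq:barrier} and \eqref{eq:C}, at this time
\[
J\ddt\log\frac{|\zeta|}\nu\le-Jp\Big(1-\frac1\lambda\Big)+D_p+\lambda n
+\frac g\nu<0,
\]
which is impossible at a first exit. If $\nu(t_2)=0$, then $H(t_2)=0$, so
$g\le0$ at $t_2$. Equality would make this an equilibrium point. Hence
$\dot\nu(t_2)>0$, which contradicts $\nu>0$ on $[t_1,t_2)$.

\stp{The mean of $\cos\eta$.} For $t\ge t_1$ put $\xi=D_p+g/\nu$. Then
$J\dot\nu/\nu=-(\xi+\sigma)$ with $|\sigma|\le\lambda n$, and we get the
Riccati-type inequality
\begin{align*}
\ddt\Big(\frac g\nu-D_p\log\nu\Big)&=A\cos\eta+\frac{\xi(\xi+\sigma)}J\\
&\ge A\cos\eta-\frac{\lambda^2n^2}{4J}.
\end{align*}
Integrate from $t_1$ to times $t_i\to\infty$ at which $x(t_i)\to x(t_1)$.
The integral of the left side tends to zero. Dividing by $t_i-t_1$ gives
\eqref{eq:cos}. \eop

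\begin{mdframed}
\begin{assumption}\label{ass}
We have $\omega_gL>R$, $u_{max}\in I_f^+$ and $\tilde Q=Q_1(u^*)$, where
$u^*\in I_f^+\cap(u_{min},u_{max}]$. A number $u_1\in(u_{min},u_{max}]$ is
given. For each $u\in[u_{min},u_1]$ we have $D_0>0$, and there is
$\lambda>1$ such that \eqref{eq:C} holds and $\bar Q<\tilde Q$.
\end{assumption}
\end{mdframed}

We do not assume that $u_{min}\in I_f$. If $T\ge0$ at $u_1$, then $A$, $n$
and $k$ are nondecreasing on $(0,u_1]$. In that case it is enough to check
the inequalities at $u_1$, and they hold for every $u_{min}>0$.

\begin{theorem}\label{thm:B}
Let Assumption~\ref{ass} hold, and let $z^*=(x_1(u^*),u^*)$.

(a) Suppose that every $u\in[u_1,u_{max}]$ is regular. There is $K_0$ such
that for $\tilde K\ge K_0$ the point $z^*$ is locally exponentially stable,
and every trajectory of the fifth order model converges to $z^*$ or to an
unstable equilibrium point. For each compact set
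$\mathcal C\subset\Mc\times(u_{min},u_{max}]$ and all sufficiently large
$\tilde K$, almost every initial state in $\mathcal C$ is attracted to
$z^*$.

(b) Suppose that $u_1=u_{max}$ and that the fourth order model with
$u=u_{max}$ has an asymptotically stable nonconstant periodic orbit in
$\Mc$. Then for all large $\tilde K$ there is a nonempty open set of initial
states whose trajectories do not converge.
\end{theorem}

When $u_1=u_{max}$, part (a) requires regularity at one field current only.

\pf Fix $u_0\in I_f^+\cap(u_{min},u^*)$. For $u\in[u_0,u_{max}]$ the point
$x_1(u)$ is exponentially stable, by Lemma~\ref{lem:en} or by regularity.
Construct $\Tc$ over this interval, as in Step~1 of the proof of
Theorem~\ref{thm:A}. Since $Q_1(u_0)<\tilde Q$, we can take $r$ so small
that $Q<\tilde Q$ at the points of $\Tc$ with $u$ near $u_0$. Then, for
large $\tilde K$, the set $\Tc'=\Tc\cap\{u>u_0\}$ is open in $X$ and forward
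invariant. By Step~4 of that proof, the trajectories in $\Tc'$ converge
exponentially to $z^*$.

\stp{Averaging.} Fix $E$. We claim that there is an integer $\tau\ge1$ with
the following property. If $\tilde K\ge\tau^2$, then on every trajectory
segment of duration $\tau$ in $(\Bc_E\times U)\setminus\Tc'$ that starts
with $u\le u_1$,
\begin{equation}\label{eq:win}
\int(\tilde Q-Q)\,\dd t\ge1 .
\end{equation}
Otherwise, choose a counterexample for each $\tau$. On it $u$ varies by
$O(1/\tau)$. Along a subsequence, $u$ tends to a constant $u_\infty\le u_1$,
and the normalized occupation measures of the segments converge weakly. By
the Krylov--Bogolyubov argument, the limit is invariant for the fourth order
model with $u=u_\infty$. It satisfies $\av Q\ge\tilde Q$.

If $u_\infty>u_0$, the limit gives no mass to $x_1(u_\infty)$, because
$\Tc'$ is open. If $u_\infty\le u_0$ and $x_1(u_\infty)$ exists, then
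$Q_1(u_\infty)<\tilde Q$. In both cases, Proposition~\ref{prop:slip} and the
ergodic decomposition give $\av Q<\tilde Q$. This contradiction proves the
claim.

Let $\varepsilon=C\tau/\tilde K$ be a bound for the variation of $u$ over a
time $\tau$. A segment as above that starts with $u<u_1-\varepsilon$ does
not reach $u_{max}$. On it $\dot u\ge w$, so by \eqref{eq:win} $u$ gains at
least $1/\tilde K$. Any other segment ends with $u\ge u_1-2\varepsilon$.
Apply this on the intervals $[i\tau,(i+1)\tau]$. As long as a trajectory in
$\Bc_E\times U$ stays outside $\Tc'$, we get
\begin{equation}\label{eq:low}
u(t)\ge\min\{u(0),u_1\}-3\varepsilon .
\end{equation}
If it never enters $\Tc'$, then $u(t)\ge u_1-3\varepsilon$ for all large
$t$.

\stp{Proof of (a).} By Lemma~\ref{lem:open} there is $u_2\in(u_{min},u_1)$
such that every $u\in U_2=[u_2,u_{max}]$ is regular. Take $\tilde K$ so
large that $6\varepsilon<u_1-u_2$ and that Theorem~\ref{thm:A} applies with
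the limits $U_2$. For convergence it suffices to use $E=2E_0$.

A trajectory that never enters $\Tc'$ eventually has
$u\ge u_1-3\varepsilon>u_2$. From then on it is a trajectory of the model
with limits $U_2$. So it converges to an equilibrium point with $u>u_2$,
near which the two models coincide. If this point were on branch~1, it would
be $z^*$, which lies in $\Tc'$. Hence it is on branch~2 and is unstable.

Now take $E$ and $\tilde K$ so large that
$\mathcal C\subset\Bc_E\times(u_{min}+3\varepsilon,u_{max}]$ and
$u_1>u_{min}+3\varepsilon$, and that Theorem~\ref{thm:A}(c) applies on
$\Bc_E\times U_2$. Consider a trajectory from $\mathcal C$ that never enters
$\Tc'$. By \eqref{eq:low} it never touches $u_{min}$. Let $i\ge0$ be the
first integer with $u(i\tau)\ge u_1-3\varepsilon$. Before the time $i\tau$
the trajectory does not touch $u_{max}$ either, so it follows the smooth
flow of the model without saturation. After this time,
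$u\ge u_1-6\varepsilon>u_2$ by \eqref{eq:low}. So the state at time $i\tau$
belongs to the exceptional set of the model with limits $U_2$, which is null
in $\Bc_E\times U_2$ by Fubini's theorem. The preimages of this null set
under the smooth flow, for $i=0,1,\dots$, are null. This proves (a).

\stp{Proof of (b).} The periodic orbit has a smooth Lyapunov function on its
region of attraction \cite{Wil}. A sublevel set of it is a compact
neighbourhood $\mathcal A$ of the orbit, on whose boundary
$f(\cdot,u_{max})$ points strictly inwards. It contains no equilibrium
point. It also misses the closure of $\Tc$ at $u=u_{max}$, which is
attracted to $x_1(u_{max})$ by \eqref{eq:N}. These three properties persist
for $u\in[u_{max}-\sigma,u_{max}]$, for some $\sigma>0$.

Choose $E$ with $\mathcal A\subset\Bc_E$, and $\tilde K$ so large that
$4\varepsilon<\sigma$. Let $x(0)\in\mathcal A$ and
$u(0)>u_{max}-\varepsilon$. As long as $u\ge u_{max}-\sigma$, the state $x$
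stays in $\mathcal A$, the trajectory stays outside $\Tc'$, and
\eqref{eq:low} gives $u\ge u_{max}-4\varepsilon$. So this situation lasts
forever, and the trajectory does not converge. \eop

\begin{remark}\label{rem:J}
If $u_{max}$ is chosen so that $T=0$ there, then $A=k$, and \eqref{eq:test}
holds for small $\mu$ as soon as $D_0>0$. This condition does not involve
$J$, while \eqref{eq:C} holds for all large $J$. Theorem~\ref{thm:B} can
thus be applied with arbitrarily large inertia.
\end{remark}

\section{Numerical Examples}\label{sec6}

In this section we check our hypotheses for the two synchronverters in
\cite[Sect.~VI]{LKSW}. We use SI units, $\omega_g=100\pi$ and $\tilde Q=0$.
The conclusions hold for all sufficiently large $\tilde K$; we do not claim
that the values of $\tilde K$ used in \cite{LKSW} are large enough.

When $\tilde T_m>0$, the function $A-k$ decreases on $I_f$ while $T>0$ and
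increases afterwards, and $D_\mu$ decreases with $u$. So \eqref{eq:test} can
be verified on an interval from the values at its endpoints. This is done in
Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{Verification of \eqref{eq:test}}\label{tab}
\begin{tabular}{lcccc}
\hline
Example & range of $u$ & $\mu$ & $A-k\le$ & $2\mu D_\mu\ge$\\
\hline
Low voltage & $[0.385,0.6]$ & 7 & 20.35 & 20.44\\
 & $[0.6,1.8]$ & 5 & 6.42 & 8.31\\
High voltage & $[1.5,1.7]$ & 4 & 653 & 655\\
 & $[1.7,3]$ & 4 & 463 & 556\\
 & $[3,4.8]$ & 4 & 298 & 327\\
\hline
\end{tabular}
\end{table}

\subsection{The 9 kW inverter}

The parameters are $V=230\sqrt3$, $R=1.875$, $L=0.05675$, $m=3.5$, $J=0.2$,
$D_p=3$ and $\tilde T_m=31.69$. They give $A=77.777u$, $n=0.68333u^2$,
$T=31.69-22.453u^2$, $p=33.04$ and $Q_M=-8804$. We have
$I_f^+\approx(0.37,2.99)$ and $u^*\approx0.543$.

By Table~\ref{tab}, every $u\in[0.385,1.8]$ is regular. At $u_1=0.385$, with
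$\lambda=6$, the two sides of \eqref{eq:C} are $5.51$ and $5.33$, and
$\bar Q\approx-6.7$\,kVAr. Hence Theorem~\ref{thm:A} or
Theorem~\ref{thm:B}(a) applies for all limits with
\[
0<u_{min}<u^*\le u_{max}\le1.8 .
\]
This includes values of $u_{min}$ at which the fourth order model has no
equilibrium point.

Next we increase the inertia. Following Remark~\ref{rem:J}, let
$u_1=u_{max}\approx1.188$ be the zero of $T$. There $n\approx0.964$,
$k=A\approx92.4$ and $D_0>2.5$. For $\lambda=3$ and $J=0.7$, the two sides
of \eqref{eq:C} are $15.42$ and $15.33$, and $\bar Q\approx-1.8$\,kVAr. Both
margins grow with $J$. So Theorem~\ref{thm:B}(a) applies for {\em every}
$J\ge0.7$ and every $u_{min}\in(0,u^*)$.

By contrast, for large $J$ the fourth order model is not aGAS at the
operating point. At $u^*$ we have $T>0$ and $n<D_p/4$. Put $\nu_0=T/D_p$ and
$h=\frac J2\nu^2-A\cos\eta$, so that $\dot h=\nu(T-D_p\nu-n\re\zeta)$.
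Consider the set
\[
\nu>0,\qquad|\zeta|\le3\nu_0,\qquad
\tfrac J2(\nu_0/4)^2\le h\le\tfrac J2(2\nu_0)^2 .
\]
As $J\to\infty$, $\nu$ tends uniformly to $\nu_0/4$ on the lower level of
$h$ and to $2\nu_0$ on the upper one. So for large $J$ we have $\dot h>0$ on
the lower level and $\dot h<0$ on the upper one, and \eqref{eq:two}
preserves the bound on $\zeta$. The set is therefore forward invariant, and
in it the rotor slips forever. The slow field current loop eliminates all
these motions.

\subsection{The 500 kW inverter}

Here $V=6000\sqrt3$, $R=32.4$, $L=0.825$, $m=33$, $J=20.26$, $D_p=168.87$
and $\tilde T_m=1830$. Then $A=1312.97u$, $n=4.1692u^2$,
$T=1830-162.47u^2$ and $p=39.27$. We have $I_f^+\approx(1.21,7.37)$ and
$u^*\approx1.67$.

By Table~\ref{tab}, every $u\in[1.5,4.8]$ is regular. At $u_1=1.5$, with
$\lambda=3$, the two sides of \eqref{eq:C} are $530$ and $369$, and
$\bar Q\approx-255$\,kVAr. So Theorem~\ref{thm:A} or Theorem~\ref{thm:B}(a)
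applies for all limits with $0<u_{min}<u^*\le u_{max}\le4.8$.

\section{Conclusions}\label{sec7}

We have shown that, with a slow field current loop, every trajectory of the
fifth order synchronverter model converges, provided that the fourth order
model is regular over the saturation interval. On bounded sets, and for
small enough gain, almost every trajectory converges to the operating point.
Under explicit inequalities, regularity at the upper saturation limit is
sufficient, and a stable periodic orbit at this limit rules out global
convergence. Three questions remain open: to obtain the null set statement
on the whole state space with one gain, to find a realistic explicit gain
threshold, and to decide the borderline case of a homoclinic orbit.

\end{document}
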